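\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{Teo}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{hypo}[thm]{Hypothesis}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}\newcommand{\fe}{\mathfrak e}\newcommand{\fc}{\mathfrak c}
\newcommand{\vphi}{\varphi}\newcommand{\jb}{\bar\jmath}
\newcommand{\tV}{\mathtt V}\newcommand{\tm}{\mathtt m}\newcommand{\ta}{\mathtt a}
\newcommand{\bt}{\mathbf t}\newcommand{\bn}{\mathbf n}\newcommand{\bN}{\mathbf N}
\newcommand{\bk}{\mathbf k}\newcommand{\sD}{\mathsf D}
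\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cU}{\mathcal U}\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}
\newcommand{\DC}{\mathtt{DC}}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Quasi-periodic 3D water waves in Lagrangian coordinates]
{Time Quasi-Periodic Three-dimensional Gravity Water Waves:\\
a Short Proof in Lagrangian Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feola, Montalto and Terracina proved that, on a generic flat torus and for most
depths, finite sums of small Stokes waves continue to linearly stable, time
quasi-periodic traveling solutions of the three-dimensional gravity water waves
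equations. We give a short, self-contained proof of their theorem. We work in
Lagrangian coordinates, with an external pressure as counterterm, and in Gevrey
spaces on which flows of order $1/2$ are bounded. The symbol of the
Dirichlet--Neumann operator is given by a Neumann series. The argument needs no
parametrix, no Egorov theorem for diffeomorphisms, no separate straightening of the
transport term, no action-angle variables and no tame calculus. It also shows that the
solutions are smooth, and that their existence requires no assumption on the torus.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The periodic gravity waves computed by Stokes \cite{St} are at rest for an observer who
moves with them. For a superposition of several such waves there is in general no such
observer, and to decide whether the superposition survives the nonlinearity is a small
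divisors problem. For two-dimensional fluids this problem and its analogue for standing
waves were solved in \cite{IPT,BM,BBHM,BFM,BFM2,FG}. For three-dimensional fluids,
steady doubly periodic waves were constructed in \cite{CN} with surface tension and in
\cite{IP1,IP2} without it. Unsteady quasi-periodic waves were first obtained by Feola,
Montalto and Terracina \cite{FMT}. Informally, their result is the following.

\begin{Teo}{\bf (Feola--Montalto--Terracina).}
On a generic flat torus, fix finitely many wave vectors of different lengths. For most
depths, the corresponding small linear waves continue to a linearly stable
quasi-periodic traveling solution of the gravity water waves equations.
\end{Teo}

The equations are quasi-linear, and their linearization contains a transport term of
order $1$, while the dispersion has only order $1/2$. Most of \cite{FMT} is devoted to
the tame pseudo-differential calculus needed to reduce this linearization. Our purpose
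is to prove the theorem, including the stability, in a setting where nearly all of that
work is unnecessary. No result of \cite{FMT} and no KAM or Nash--Moser theorem is used.

\subsection{Formulation of the problem and main result}
Let $d\ge1$ (the physical case is $d=2$), let $\Gamma\subset\R^d$ be a lattice, and put
$\T^d_\Gamma=\R^d/\Gamma$ and $\Gamma^*=\{j: j\cdot\Gamma\subset2\pi\Z\}$. The fluid
occupies $\{-h<z<\eta(t,x)\}$, where $h\in[h_1,h_2]$ and $0<h_1<h_2$ are fixed. Let
$\Phi$ be the harmonic function with trace $\psi$ on the surface and $\pa_z\Phi=0$ on
the bottom. Write $(V,B)=(\nabla\Phi,\pa_z\Phi)|_{z=\eta}$ and
$G(\eta)\psi=B-V\cdot\nabla\eta$. With gravity equal to one, the equations are
\begin{equation}\label{WW}
\pa_t\eta=G(\eta)\psi,\qquad
\pa_t\psi=-\eta-\frac12|\nabla\psi|^2
+\frac{(G(\eta)\psi+\nabla\eta\cdot\nabla\psi)^2}{2(1+|\nabla\eta|^2)} .
\end{equation}
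As in \cite{FMT}, $\eta$ has zero mean and $\psi$ is taken modulo constants. The linear
frequencies at the flat surface are $\Omega(j)=\sqrt{|j|\tanh(h|j|)}$. We fix tangential
sites
\begin{equation}\label{sites}
S=\{\jb_1,\dots,\jb_\nu\}\subset\Gamma^*,\qquad 0<|\jb_1|<\dots<|\jb_\nu| ,
\end{equation}
we put $\bar\omega_i(h)=\Omega(\jb_i)$, and we let $\tV$ be the $\nu\times d$ matrix
with rows $\jb_i$.

\begin{defn}{\bf (Traveling waves and Diophantine vectors).}
A quasi-periodic traveling wave is a function $\breve U(\omega t-\tV x)$, with
$\breve U$ defined on $\T^\nu$ and $\omega\in\R^\nu$ rationally independent. We write
$\omega\in\DC(\gamma,\tau)$ if $|\omega\cdot\ell|\ge\gamma\jap\ell^{-\tau}$ for all
$\ell\in\Z^\nu\setminus\{0\}$.
\end{defn}

\begin{hypo}{\bf (Non-resonant lattice).}\label{hyp}
For a basis $\mathbf K_1,\dots,\mathbf K_d$ of $\Gamma^*$, the numbers
$\mathbf K_k\cdot\mathbf K_{k'}$, $k\le k'$, are rationally independent.
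\end{hypo}

\begin{thm}{\bf (Quasi-periodic Stokes waves).}\label{main}
Let $\Gamma$ be any lattice and let $S$ be as in \eqref{sites}. There are
$\e_0,\tau>0$ such that, for every $\zeta\in(0,\infty)^\nu$ with $|\zeta|\le\e_0^2$,
there are $\gamma(\zeta)\in(0,1)$ and a compact Cantor-like set
$\mathcal G_\zeta\subset[h_1,h_2]$ with the following properties. As $\zeta\to0$ one has
$\gamma(\zeta)\to0$ and $|\mathcal G_\zeta|\to h_2-h_1$. For $h\in\mathcal G_\zeta$,
system \eqref{WW} has a quasi-periodic traveling solution
\begin{equation}\label{sol}
\begin{aligned}
\eta&=\sum_{i=1}^\nu\sqrt{2\zeta_i}\,\bar\omega_i^{1/2}\cos(\omega_it-\jb_i\cdot x)
+r_1(\omega t-\tV x),\\
\psi&=-\sum_{i=1}^\nu\sqrt{2\zeta_i}\,\bar\omega_i^{-1/2}\sin(\omega_it-\jb_i\cdot x)
+r_2(\omega t-\tV x),
\end{aligned}
\end{equation}
where $\omega\in\DC(\gamma(\zeta),\tau)$, $|\omega-\bar\omega(h)|\le|\zeta|^{1/4}$, and
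$\|(r_1,r_2)\|_{H^{\mathfrak s}(\T^\nu)}\le C_{\mathfrak s}|\zeta|^{3/4}$ for every
$\mathfrak s\ge0$. Under Hypothesis \ref{hyp} these solutions are linearly stable.
\end{thm}

We add some remarks on the statement.

\smallskip
$\bullet$ Theorem \ref{main} contains the main theorem of \cite{FMT}. There Hypothesis
\ref{hyp} is assumed for existence too, and $\e_0$ depends on $\mathfrak s$. The proof
in \cite{FMT} also bounds the excluded measure by a power of the amplitude. That rate is
not part of their statement, and we do not track it.

\smallskip
$\bullet$ Linear stability has the same meaning as in \cite{FMT}: the linearized
equation reduces to constant coefficients, and it is diagonal with purely imaginary
spectrum in the directions normal to the torus. Each of its solutions is bounded, up to
a linear drift along the torus. The precise statement is Theorem \ref{stab}.

\medskip\noindent
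{\bf Related results.} Long time existence for three-dimensional gravity-capillary waves
is studied in \cite{FMM}, and steady three-dimensional waves with vorticity and small
divisors are constructed in \cite{NWW}. Analytic quasi-periodic traveling waves for the
quasi-geostrophic equation are obtained in \cite{GZ}, by keeping the successive
straightening maps in the nonlinear unknowns. Lagrangian coordinates serve a similar
purpose here.

\medskip\noindent
{\bf Notations.} We put $\jap{x}=(1+|x|^2)^{1/2}$. We denote by $e_1,\dots,e_\nu$ the
basis of $\Z^\nu$, by $\av$ the average over $\T^\nu$, and by $\Pi$ the projector that
removes the spatial mean. Until Section \ref{sec:end} the number $\gamma$ is
\emph{fixed}. Constants $C$ and smallness thresholds may depend on $\Gamma,S,h_1,h_2$,
on the indices of the norms and, unless we say otherwise, on $\gamma$. They are
independent of the amplitude and, except in the bounds on Sobolev spaces, of the Gevrey
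width $\rho$. The letter $\mu$ denotes an exponent which may grow from line to line.

\subsection{Scheme of the proof}
\noindent
$(i)$ {\bf Lagrangian unknowns.} We solve for the positions of the surface particles.
Then the material derivative has constant coefficients from the start. When a variation
is split into normal and tangential parts, as in \cite{BHL}, the linearized system
becomes triangular up to terms proportional to the error. This gives an approximate
inverse in the sense of Zehnder \cite{Z}.

\smallskip\noindent
$(ii)$ {\bf Counterterms.} In the spirit of \cite{Mo,CW,Fe} we add finitely many
counterterms and cancel them at the end by choosing $\omega$. We let them be an external
pressure, because a pressure respects the triangular structure. This replaces the
action-angle variables and the isotropic coordinates of \cite{BB}.

\smallskip\noindent
$(iii)$ {\bf Dirichlet--Neumann operator.} We use the projection formula for effective
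operators from the theory of composites \cite{Mi}; compare \cite{BSVW}. Read in a Banach
algebra of operator-valued symbols, it gives the exact symbol, with no remainder.

\smallskip\noindent
$(iv)$ {\bf Reducibility.} Here we follow two ideas of \cite{FMT}: the time derivative
dominates a sublinear dispersion (see also \cite{Mon}), and the time average of a
momentum preserving operator is a Fourier multiplier. Reversibility makes all matrices
real, so no transformation has to be symplectic. It is observed in \cite{FMT} that at
high modes the second Melnikov conditions follow from the Diophantine condition; see
also \cite{Xu}. We use this to impose them with no loss of space derivatives, and then a
remainder of order $-1/2$ suffices. The tangential modes are kept as a finite block,
controlled by determinants as in \cite{Y}. As in \cite{BBHM,FMT}, the measure estimates
follow R\"ussmann \cite{R}.

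\smallskip\noindent
$(v)$ {\bf Gevrey weights.} The flow of an almost skew-adjoint operator of order $1/2$
is bounded for the weight $\exp(\rho|\cdot|^{1/2})$. Hence the whole linear analysis can
be done at a fixed $\rho$, with finitely many additional derivatives. The nonlinear
iteration is then Newton's method without smoothing.

\smallskip
The only fact about water waves that we quote is the differentiability of the harmonic
extension with respect to a smooth surface, with the resulting formula \cite{L}
\begin{equation}\label{shape}
d_\eta\big(G(\eta)\psi\big)\hat\eta=-G(\eta)(B\hat\eta)-\dive(V\hat\eta).
\end{equation}

\section{Functional setting}

\subsection{Spaces of functions}
All objects depend on a parameter
\[
\lambda=(\omega,h,b,\iota)\in\Lambda:=\mathtt O\times[h_1,h_2]\times[-1,1]^\nu\times[0,1],
\]
where $\mathtt O\subset(0,\infty)^\nu$ is a compact cube whose interior contains the
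curve $\bar\omega$. The vector $b$ will give the amplitudes. The variable $\iota$ is
used only to prove \eqref{lip}, and is omitted elsewhere. We use the submultiplicative
norm
$|f|_\Lambda=\sum_{|\alpha|\le k_0}\frac1{\alpha!}\sup_\Lambda|\pa^\alpha_\lambda f|$
of $C^{k_0}(\Lambda)$. Here $k_0=m_0+2$, and $m_0$ is given by Proposition \ref{trans},
which concerns only the linear frequencies.

A \emph{profile} is a function $f(\theta)=\sum f_\ell e^{\ii\ell\cdot\theta}$ on
$\T^\nu$. We regard it as a function of $(\vphi,y)\in\T^\nu\times\T^d_\Gamma$ through
$\theta=\vphi-\tV y$, and $\nabla=(\pa_1,\dots,\pa_d)$ is the gradient in $y$. Thus
$e^{\ii\ell\cdot\theta}$ has spatial frequency $j_\ell:=-\tV^T\ell$. For $\rho\in[0,1]$
we put
\[
W(n,j)=e^{\rho(|n|+|j|)^{1/2}},\qquad W_\ell=W(\ell,j_\ell),\qquad
\|f\|_{\rho,s}=\sum_\ell W_\ell\jap\ell^s|f_\ell|_\Lambda .
\]
Since $W$ is submultiplicative, these are Banach algebra norms up to a constant. Also
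\begin{equation}\label{cauchy}
\|f\|_{\rho-\delta,s}\le C\delta^{-2s}\|f\|_{\rho,0}.
\end{equation}
Given $\rho$, a linear map $\cT$ on profiles has \emph{finite loss, with bound $K$}, if
\[
\|\cT f\|_{\rho'-\delta,0}\le K\delta^{-\mu}\|f\|_{\rho',0}
\qquad\text{for }0<\delta\le\rho'\le\rho .
\]
This property is stable under composition. We shall also use
\begin{equation}\label{w}
w(\ell,j):=\sup_{n\in\Z^\nu}\frac{W(n+\ell,j+j_\ell)}{W(n,j)}\in[1,W_\ell],\qquad
w(\ell+\ell',j)\le w(\ell,j+j_{\ell'})\,w(\ell',j).
\end{equation}
The lower bound follows by letting $n\to\infty$. Note that $w$ increases with $\rho$.

\subsection{Pseudo-differential operators}
A $\vphi$-dependent operator $A$ is \emph{momentum preserving} if
$Ae^{\ii j\cdot y}=\sum_\ell A_\ell(j)e^{\ii\ell\cdot\theta}e^{\ii j\cdot y}$. We call
the $A_\ell(j)$ its \emph{entries}. If they are the values on $\Gamma^*$ of the
coefficients of a symbol $a(\theta,\xi)=\sum a_\ell(\xi)e^{\ii\ell\cdot\theta}$,
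$\xi\in\R^d$, we write $A=\Op(a)$. For $m\in\R$ and $s\in\N$, let $S^m_s$ be the Banach
space of symbols with norm
\[
\|a\|_{S^m_s}=\sum_\ell W_\ell\sum_{|\alpha|\le s}\jap\ell^{s-|\alpha|}
\sup_\xi\jap\xi^{|\alpha|-m}|\pa_\xi^\alpha a_\ell(\xi)|_\Lambda .
\]
The values may be scalars, matrices, or bounded operators between Hilbert spaces. We
modify $\Omega(\xi)$ in a small neighborhood of $0$ so that it is a smooth positive
symbol of order $1/2$. Products and (scalar) adjoints have the exact symbols
\[
(a\#a')_\ell(\xi)=\sum_{\ell_1+\ell_2=\ell}a_{\ell_1}(\xi+j_{\ell_2})\,a'_{\ell_2}(\xi),
\qquad (a^*)_\ell(\xi)=\overline{a_{-\ell}(\xi+j_\ell)} .
\]

\begin{lemma}{\bf (Calculus).}\label{calc}
The space $S^0_s$ is a Banach algebra, up to a constant, both for $\#$ and for the
pointwise product. For all $m,m',s$ there is $s'$ such that
\begin{gather*}
\|a\#a'\|_{S^{m+m'}_s}+\|aa'\|_{S^{m+m'}_s}+\|a\#a'-aa'\|_{S^{m+m'-1}_s}
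\le C\|a\|_{S^m_{s'}}\|a'\|_{S^{m'}_{s'}},\\
\|a^*-\bar a\|_{S^{m-1}_s}\le C\|a\|_{S^m_{s'}} .
\end{gather*}
If $m\ge0$, then $\|\Op(a)f\|_{\rho,s}\le C\|a\|_{S^m_s}\|f\|_{\rho,s+m}$ for every
profile $f$.
\end{lemma}

\begin{proof}
Apply Leibniz' rule, with $\alpha_1$ derivatives on $a$ and $\alpha_2$ on $a'$, where
$|\alpha_1|+|\alpha_2|\le s$. We have
\begin{align*}
\jap{\xi+j_{\ell_2}}^{m-|\alpha_1|}&\le
C\jap\xi^{m-|\alpha_1|}\jap{\ell_2}^{|m|+|\alpha_1|},\\
\jap{\ell_1+\ell_2}^{s-|\alpha_1|-|\alpha_2|}&\le
C\jap{\ell_1}^{s-|\alpha_1|}\jap{\ell_2}^{s-|\alpha_1|-|\alpha_2|}.
\end{align*}
The total power of $\jap{\ell_2}$ is $s-|\alpha_2|+|m|$. This bounds $a\#a'$ for
$s'\ge s+|m|$, so there is no loss when $m=0$. The pointwise product is the same
computation without the shift. The two differences are estimated in the same way after
writing $a_\ell(\xi+j)-a_\ell(\xi)=\int_0^1j\cdot\nabla_\xi a_\ell(\xi+tj)\,dt$. The
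last claim follows from
$(\Op(a)f)_\ell=\sum_{\ell_1+\ell_2=\ell}a_{\ell_1}(j_{\ell_2})f_{\ell_2}$.
\end{proof}

For a Fourier multiplier $a(\xi)$ of order $1/2$ we also record that
\begin{equation}\label{diff}
|a(j+j_\ell)-a(j)|_\Lambda\le C\|a\|_{S^{1/2}_1}\jap\ell\jap j^{-1/2}.
\end{equation}
Indeed, one uses the mean value theorem if $|j|\ge2|j_\ell|$, and otherwise bounds each
term by $C\|a\|_{S^{1/2}_1}\jap\ell^{1/2}$.

\subsection{Flows of order 1/2}
Let $\cH^r$ be the Hilbert space of the functions
$\sum f_{n,j}e^{\ii(n\cdot\vphi+j\cdot y)}$ with $W(n,j)\jap j^rf_{n,j}\in\ell^2$. Below,
$\pa^\alpha$ is a derivative in $(\vphi,\lambda)$ of order at most $k_0$ in $\lambda$.
Summing over harmonics, we see that $\pa^\alpha\Op(a):\cH^r\to\cH^{r-m}$ has norm at most
$C\|a\|_{S^m_s}$ if $s\ge|r-m|+|\alpha|$.

\begin{lemma}{\bf (Flows).}\label{flow}
For each $M\ge k_0$ there is $s$ such that the following holds. Let $Z=\Op(z)$, with
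$\|z\|_{S^{1/2}_s}\le\fe\le1$ and $\|Z+Z^*\|_{L^2\to L^2}\le1$. Then $Z$ generates a
momentum preserving group, and for $|t|\le1$ and $|r|,|\alpha|\le M$,
\begin{equation}\label{flowest}
\|\pa^\alpha e^{tZ}\|_{\cH^r\to\cH^{r-|\alpha|}}\le C,\qquad
\|\pa^\alpha(e^{tZ}-I)\|_{\cH^r\to\cH^{r-|\alpha|-1}}\le C\fe .
\end{equation}
On profiles, $e^{\pm Z}-I$ has finite loss with bound $C\fe$. If $\rho>0$, then
\eqref{flowest} also holds for each fixed $\vphi$ on the spaces $H^r(\T^d_\Gamma)$, for
every $r$.
\end{lemma}

\begin{proof}
Let $\mathsf W$ be the multiplier $W(n,j)\jap j^r$, and write
$\mathsf W(n+\ell,j+j_\ell)/\mathsf W(n,j)=e^x$. Then $e^{|x|}\le CW_\ell\jap\ell^{|r|}$,
and the argument for \eqref{diff} gives $|x|\le C\jap\ell\jap j^{-1/2}$. Hence
\[
|e^x-1|\le CW_\ell\jap\ell^{|r|+1}\jap j^{-1/2},\qquad\text{and so}\qquad
\|\mathsf WZ\mathsf W^{-1}-Z\|_{L^2\to L^2}\le C .
\]
Let $Z_K$ be the compression of $Z$ to the modes $|j|\le K$. It is a bounded operator,
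and the symmetric part of $\mathsf WZ_K\mathsf W^{-1}$ is bounded uniformly in $K$. By
Gronwall's lemma $e^{tZ_K}$ is uniformly bounded on $\cH^r$. This holds in any
prescribed range of $r$, if $s$ is large. The formulas
\[
\pa e^{tZ_K}=\int_0^te^{(t-t')Z_K}(\pa Z_K)e^{t'Z_K}dt',\qquad
e^{tZ_K}-I=\int_0^tZ_Ke^{t'Z_K}dt'
\]
give \eqref{flowest} for $Z_K$, by induction on $|\alpha|$. Next,
$\pa^\alpha(Z-Z_K):\cH^r\to\cH^{r-1}$ is $O(K^{-1/2})$. So by Duhamel's formula
$\pa^\alpha e^{tZ_K}$ is a Cauchy sequence of operators $\cH^r\to\cH^{r-|\alpha|-1}$, and
we may pass to the limit. The same proof works with $\mathsf W=\jap j^r$, and if
$\rho>0$ the factor $W_\ell$ absorbs every power of $\jap\ell$. Finally,
\eqref{flowest} at width $\rho'\le\rho$ bounds the $\ell$-th term of
$\|(e^{\pm Z}-I)f\|_{\rho',0}$ by $C\fe\jap\ell^{k_0+1}\|f\|_{\rho',0}$. We multiply by
$e^{-\delta|\ell|^{1/2}}$ and sum over $\ell$.
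\end{proof}

\section{The symbol of the Dirichlet--Neumann operator}

Let $X=(X',X_z)$ be a small profile with values in $\R^d\times\R$. For each $\vphi$ it
defines the surface $y\mapsto(y,0)+X$. We put
\[
\bt_k=\pa_k\big((y,0)+X\big),\qquad
\bN\cdot\mathbf w=\det(\bt_1,\dots,\bt_d,\mathbf w),\qquad \bn=\bN/(\bN\cdot\bN).
\]
The frame $(\bt_1,\dots,\bt_d,\bn)$ has determinant one, and its dual frame has the form
$(\bt^1,\dots,\bt^d,\bN)$. Given $\Psi(y)$, let $\Phi$ be harmonic below the surface, with
trace $\Psi$ and with $\pa_z\Phi=0$ at $z=-h$. Let $v[\Psi]$ be the trace of its full
gradient. We define
\begin{equation}\label{GX}
G_X\Psi=\bN\cdot v[\Psi],\qquad\text{so that}\qquad
v[\Psi]=\sum_k(\pa_k\Psi)\,\bt^k+(G_X\Psi)\,\bn .
\end{equation}
By Green's formula, $\int G_X\Psi\,\overline{\Psi'}\,dy$ is the Dirichlet pairing of
$\Phi$ with any extension of $\Psi'$. Hence $G_X$ is symmetric and $G_X=\Pi G_X\Pi$.
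Moreover $G_0=\Omega^2\Pi$.

\begin{prop}{\bf (Exact symbol).}\label{DN}
For each $s$ there are $s'$ and a bounded holomorphic map $X\mapsto g(X)\in S^1_s$,
defined on a ball $\|X\|_{\rho,s'}<\delta$, such that $G_X=\Op(g(X))$ for real $X$. The
radius and the bound do not depend on $\rho$.
\end{prop}

\begin{proof}
Let $\mathfrak h=L^2((-1,0);\C^{d+1})$ and $\mathfrak v=\{f\in H^1(-1,0):f(0)=0\}$. Put
$\mathsf B(\xi)f=h^{1/2}(\ii\xi f,h^{-1}f')$, and let $\mathsf P(\xi)$ be the orthogonal
projector of $\mathfrak h$ onto $\mathsf B(\xi)\mathfrak v$.

We claim that $\mathsf P$ is a symbol of order $0$. Fix $(\xi_0,h_0)$, and give
$\mathfrak v$ the norm for which $\mathsf B$ is an isometry at that point. By Poincar\'e's
inequality this norm dominates $c\jap{\xi_0}\|f\|_{L^2}$. So at $(\xi_0,h_0)$ we have
$\mathsf B^*\mathsf B=I$ and
$\|\pa_\xi^\alpha\pa_h^m\mathsf B\|\le C\jap{\xi_0}^{-|\alpha|}$. The claim follows by
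differentiating $\mathsf P=\mathsf B(\mathsf B^*\mathsf B)^{-1}\mathsf B^*$. Next, the
derivatives $\pa_\xi^\alpha\pa_h^m$ of $\mathsf B(\xi)e^{z\jap\xi}$ are bounded by
$C\jap\xi^{1-|\alpha|}e^{z\jap\xi/2}$. Therefore
\[
\mathsf E(\xi):=(I-\mathsf P(\xi))\,\mathsf B(\xi)e^{z\jap\xi}
\]
is an $\mathfrak h$-valued symbol of order $1/2$. We use the same letters for the
corresponding Fourier multipliers. Then $\mathsf E\Psi$ is the image under $\mathsf B$ of
an extension of $\Psi$, and $\mathsf P\mathsf E=0$.

Pull back the fluid domain by $(y,z)\mapsto(y,hz)+(1+z)X$, $-1<z<0$. The Dirichlet
pairing becomes $\int((I+Q)\mathsf B\Phi,\mathsf B\Phi')_{\mathfrak h}\,dy$, where
\[
I+Q=(\det J)J^{-1}J^{-T},\qquad J=I+\big((1+z)\nabla X,\ h^{-1}X\big).
\]
The multiplication by $Q$ is a $\xi$-independent symbol with values in the bounded
operators on $\mathfrak h$. It is holomorphic in $X$ and vanishes at $X=0$. Let
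$\mathbf g=\mathsf B\Phi$. The Dirichlet condition says that $\mathbf g-\mathsf E\Psi$
lies in the range of $\mathsf P$. The weak form of the equation, with the Neumann
condition, is $\mathsf P(I+Q)\mathbf g=0$. Thus
$\mathbf g-\mathsf E\Psi=\mathsf P\mathbf g=-\mathsf PQ\mathbf g$, and by Green's formula
\[
G_X=\mathsf E^*(I+Q)\sum_{n\ge0}(-\mathsf PQ)^n\,\mathsf E .
\]
By Lemma \ref{calc}, the series converges in any prescribed algebra $S^0_{s''}$ when
$\|X\|_{\rho,s''+1}$ is small, and the product belongs to $S^1_s$ when $s''$ is large.
\end{proof}

\section{Degenerate KAM theory}\label{sec:deg}

\noindent{\bf Clusters.} A \emph{mode} is a pair
$p=(\sigma,j)\in\{\pm1\}\times(\Gamma^*\setminus\{0\})$. It is \emph{resonant} if
$|j|=|\jb_i|$ for some $i$, and then we put $n_p=\sigma e_i$. Otherwise we put $n_p=0$.
We define
\[
\pi_p=j-j_{n_p},\qquad \bar\cN_p=\sigma\Omega(j)-\omega\cdot n_p .
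\]
Resonant modes with the same value of $\pi_p=j+\sigma\jb_i$ form a \emph{cluster}, and
each non-resonant mode is a cluster by itself. A cluster $\fc$ has at most $2\nu$
elements and a well defined $\pi_\fc$. The only cluster with $\pi_\fc=0$ is the
\emph{tangential cluster} $\fc_0=\{(\sigma,-\sigma\jb_i):\sigma=\pm1,\ 1\le i\le\nu\}$.
Hypothesis \ref{hyp} enters only through the next lemma.

\begin{lemma}\label{single}
Under Hypothesis \ref{hyp}, every cluster other than $\fc_0$ has one element.
\end{lemma}

\begin{proof}
As noted in \cite{FMT}, two vectors of $\Gamma^*$ of equal length have integer
coordinates $x,x'$ with $x_kx_{k'}=x'_kx'_{k'}$ for all $k,k'$, so they agree up to
sign. The resonant modes outside $\fc_0$ are therefore the $(\sigma,\sigma\jb_i)$, and
their labels $\pi_p=2\sigma\jb_i$ are distinct.
\end{proof}

\noindent{\bf Divisors.} To include the first Melnikov conditions we add a fictitious
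one-element cluster $*$, with $\pi_*=0$ and block $\cN_*=0$. An \emph{index} is a triple
$\bk=(\ell,\fc',\fc)$ with $\fc'\ne*$ and $\pi_{\fc'}=\pi_\fc+j_\ell$, other than
$(0,\fc,\fc)$ and $(0,\fc_0,*)$. Given $\varpi\in\R^\nu$ and a block diagonal matrix
$\cN=\diag(\cN_\fc)$, its \emph{divisor} is the operator
\[
\Delta_\bk(\varpi,\cN):\ Y\mapsto(\varpi\cdot\ell)Y-\cN_{\fc'}Y+Y\cN_\fc
\]
on $\fc'\times\fc$ matrices, a space of dimension at most $4\nu^2$. Put
$\bar\Delta_\bk=\Delta_\bk(\omega,\bar\cN)$, where $\bar\cN=\diag(\bar\cN_p)$.

Suppose that $\fc=\{(\sigma,j)\}$ and $\fc'=\{(\sigma',j')\}$ are both non-resonant modes.
We call $\bk$ a \emph{difference} if $\sigma=\sigma'$. We call it \emph{elliptic} if
$\sigma\ne\sigma'$ and $\jap j^{1/2}\ge C_1\jap\ell$, where $C_1$ is so large that in this
case $|\bar\Delta_\bk|\ge\Omega(j)/2\ge4$ on $\Lambda$. Any index which is neither a
difference nor elliptic satisfies
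\begin{equation}\label{few}
|\pi_\fc|+|\pi_{\fc'}|\le C\jap\ell^2 .
\end{equation}
Together with \eqref{diff}, this gives
\begin{equation}\label{Dbar}
|\bar\Delta_\bk|_\Lambda\le C\jap\ell\qquad\text{for every non-elliptic }\bk .
\end{equation}
At $\omega=\bar\omega(h)$ we have $\bar\cN_p=0$ for all resonant $p$. So there
$\bar\Delta_\bk$ is the multiplication by a number $\bar d_\bk(h)$. No constant of this
section depends on $\gamma$.

\begin{prop}{\bf (Transversality).}\label{trans}
There are $m_0\ge1$ and $c_0\in(0,1)$ with the following property. Let $\ell\ne0$, and let
$\bar d$ be either $\bar\omega\cdot\ell$ or $\bar d_\bk$, with $\bk=(\ell,\fc',\fc)$
non-elliptic. If $1\le q\le4\nu^2$ and $F$ is a real function with
$\|F-(\bar d/\jap\ell)^q\|_{C^{m_0+1}[h_1,h_2]}\le c_0$, then
\[
|\{h:|F(h)|<t\}|\le Ct^{1/m_0}\qquad\text{for all }t>0 .
\]
For the indices with $\ell=0$ one has $|\bar d_\bk|\ge c_0$.
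\end{prop}

\begin{proof}
If $\ell=0$ then $\pi_\fc=\pi_{\fc'}$, so $|\bar d_\bk|$ is $\Omega(j)$ or $2\Omega(j)$
for some $j\in\Gamma^*\setminus\{0\}$. This proves the last claim.

Put $f_r(h)=\sqrt{r\tanh(hr)}-\sqrt r$ and $f_\infty=0$. Then $f_r\to0$ in
$C^\infty[h_1,h_2]$ as $r\to\infty$. The $f_r$ are analytic on $(0,\infty)$, and
$f_r\sim-\sqrt r\,e^{-2rh}$ as $h\to\infty$. Hence $1$ and the $f_r$, $0<r<\infty$, are
linearly independent on every interval. Let $\mathcal R$ consist of $\infty$ and of the
lengths of the nonzero vectors of $\Gamma^*$, with the $|\jb_i|$ removed. By the sup-norm
bound in \eqref{Dbar}, the function $\bar d/\jap\ell$ belongs to the family
\[
c+\mathbf x\cdot\bar\omega+t_1f_{r_1}+t_2f_{r_2},\qquad
|c|\le C,\quad\tfrac12\le|\mathbf x|\le1,\quad|t_1|,|t_2|\le1,\quad r_1,r_2\in\mathcal R .
\]
This family is compact in $C^\infty[h_1,h_2]$, and its members are analytic and not
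identically zero. The same is true of their $q$-th powers. By compactness there are
$m_0,c_0$ such that, at every point, each such power has a derivative of order at most
$m_0$ of modulus at least $2c_0$.

We conclude as in \cite[Theorem 17.1]{R}. Since $F$ is bounded in $C^{m_0+1}$, we can
split $[h_1,h_2]$ into a bounded number of intervals, on each of which
$|F^{(m)}|\ge c_0/2$ for some $m\le m_0$. We may assume $t<c_0/2$, so that only $m\ge1$
matters. If $\{|F|<t\}$ has measure $L>0$ in such an interval, it contains $m+1$ points at
mutual distance at least $L/(2m)$. The divided difference of $F$ at these points gives
$c_0/(2\,m!)\le(m+1)\,t\,(2m/L)^m$, so that $L\le Ct^{1/m_0}$.
\end{proof}

From now on we fix
\begin{equation}\label{tau}
\tau=m_0(\nu+2),\qquad\tau_1=m_0\big(2d(\tau+1)+\nu+2\big),\qquad
\delta_\ell=(\gamma/\jap\ell)^{\tau_1},
\end{equation}
and we assume $0<\gamma\le\gamma_0:=\frac14(c_0/2)^{4\nu^2}$.

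\section{The Lagrangian functional and the theorem of hypothetical conjugation}

The unknown is $u=(X,\Psi,\tm,\kappa)$. Here $X$ and $\Psi$ are profiles, $\tm\in\R^d$ is
the drift of the particles, and $\kappa=(\kappa_0,\dots,\kappa_\nu)$ are the coefficients
of an external pressure. We put
\begin{gather*}
\varpi=\omega-\tV\tm,\qquad D=\varpi\cdot\pa_\vphi,\qquad v=v[\Psi],\\
\Theta(\theta)=\theta-\tV X'(\theta),\qquad P_0=1,\qquad P_i=\cos\Theta_i .
\end{gather*}
On profiles, $D=\omega\cdot\pa_\theta+\tm\cdot\nabla$. The functional is
$\cF=(\cF_1,\cF_2,\cF_3)$, where
\begin{equation}\label{F}
\cF_1=DX+(\tm,0)-v,\qquad \cF_2=D\Psi-\tfrac12v\cdot v+X_z+\kappa\cdot P,\qquad
\cF_3=\av(X_z\bN_z).
\end{equation}
By \eqref{GX}, Lemma \ref{calc} and Proposition \ref{DN}, for $s_*$ large $\cF$ is a
bounded holomorphic map from a ball of $\|\cdot\|_{\rho,s_*}$ to $\|\cdot\|_{\rho,0}$,
uniformly in $\rho$.

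\begin{lemma}{\bf (Return to Eulerian variables).}\label{euler}
Let $u$ be real and small, with $\cF(u)=0$ and $\kappa_1=\dots=\kappa_\nu=0$, and let
$\omega$ be rationally independent. Put $\breve U=(X_z,\Psi)\circ\Theta^{-1}$. Then
$(\eta,\psi)=\breve U(\omega t-\tV x)$ solves \eqref{WW}, and $\eta$ has zero mean.
\end{lemma}

\begin{proof}
Put $\theta=\varpi t-\tV y$ and
\begin{equation}\label{path}
x(t,y)=y+\tm t+X'(\theta),\qquad\text{so that}\qquad\omega t-\tV x(t,y)=\Theta(\theta).
\end{equation}
Then $(\eta,\psi)(t,x(t,y))=(X_z,\Psi)(\theta)$ and $v=(V,B)(t,x(t,y))$. The equations
$\cF_1=0$ and $\cF_2=0$ say that $\pa_tx=V$ and
\[
(\pa_t+V\cdot\nabla)\eta=B,\qquad
(\pa_t+V\cdot\nabla)\psi=\tfrac12(|V|^2+B^2)-\eta-\kappa_0 .
\]
Since $V=\nabla\psi-B\nabla\eta$, this is \eqref{WW}, modulo the constant $\kappa_0$. The
Jacobian of $\Theta$ is $\det(I-\tV\pa_\theta X')=\det(I+\nabla X')=\bN_z$. So $\cF_3$ is
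the time average of the mean of $\eta$, and this mean is constant in time.
\end{proof}

\noindent{\bf Symmetries.} We call $u$ \emph{admissible} if it is real, $X'$ and $\Psi$
are odd in $\theta$, and $X_z$ is even. We call $f=(f_1,f_2,f_3)$ admissible if it is real,
$f_1'$ and $f_2$ are even, and $f_{1,z}$ is odd. The map $\cF$ preserves admissibility. It
also commutes with the involutions $\mathsf S_i$, $1\le i\le\nu$, which act by
\[
\theta\mapsto\theta+\pi e_i,\qquad b_i\mapsto-b_i,\qquad\kappa_i\mapsto-\kappa_i .
\]
A family invariant under all the $\mathsf S_i$ is called \emph{symmetric}. This symmetry
will let us treat amplitudes $\zeta_i$ of very different sizes.

Let $A_i=\e b_i\sqrt{2\bar\omega_i(h)}$. The first approximation $u_0$ has $\tm=0$,
$\kappa_0=0$ and
\begin{equation}\label{u0}
X=\sum_iA_i\Big(\frac{\jb_i}{\bar\omega_i^2}\sin\theta_i,\ \cos\theta_i\Big),\quad
\Psi=-\sum_iA_i\frac{\omega_i}{\bar\omega_i^2}\sin\theta_i,\quad
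\kappa_i=A_i\Big(\frac{\omega_i^2}{\bar\omega_i^2}-1\Big).
\end{equation}
It is admissible and symmetric. Substitution gives $\cF(0)=0$ and $d\cF(0)u_0=0$ on all of
$\Lambda$. Hence $\|\cF(u_0)\|_{1,0}\le C\e^2$.

\begin{thm}{\bf (Hypothetical conjugation).}\label{NM}
For $\e\le\e_*(\gamma)$ there are an admissible symmetric $u_\infty$, with
$\|u_\infty-u_0\|_{1/2,0}\le C\e^2$, and a closed set $\Lambda_\infty\subset\Lambda$, with
the following properties.

\noindent$(i)$ On $\Lambda_\infty$ one has $\cF(u_\infty)=0$ and
$\omega\in\DC(\gamma,\tau)$.

\noindent$(ii)$ Let $b\in[-1,1]^\nu$, and let $\omega(h)$ be a curve with
$\|\omega-\bar\omega\|_{C^{m_0+1}}\le\e^{1/2}$. Then
\[
|\{h:(\omega(h),h,b)\notin\Lambda_\infty\}|\le C_0\gamma^{1/m_0},
\]
where $C_0$ does not depend on $\gamma$.
\end{thm}

This theorem is proved in Section \ref{sec:NM}.

\section{Approximate inverse}

Let $u$ be admissible and small. We write a variation $\hat u$ in the form
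\begin{equation}\label{var}
\hat X=\beta\,\bn+\sum_kc_k\bt_k,\qquad\hat\Psi=\phi+v\cdot\hat X .
\end{equation}
Let $H$ be the Hessian of $\Phi$ on the surface. It is symmetric and traceless, so
\[
H\bt_k=\pa_kv,\qquad H\bn=\sum_k\big((\bn\cdot\pa_kv)\bt^k-(\bt^k\cdot\pa_kv)\bn\big).
\]
We also put
\[
\mathbf f=(0,1)+\sum_{i\ge1}\kappa_i\sin\Theta_i\,(\jb_i,0),\qquad
\ta=\bn\cdot(Dv+\mathbf f).
\]
All these coefficients are bounded holomorphic functions of $u$, with a finite loss in
the index $s$. The function $\ta$ is real and even, and it equals $1$ at $u=0$.

\begin{lemma}{\bf (Triangular structure).}\label{tri}
One has $d\cF(u)\hat u=\cM(u)\hat u+\cE(u)[\cF(u),\hat u]$, where $\cM(u)\hat u=f$ is
defined by
\begin{equation}\label{model}
\begin{aligned}
D\beta-G_X\phi&=\bN\cdot f_1,\qquad\qquad\av\beta=f_3,\\
D\phi+\ta\beta+\hat\kappa\cdot P&=f_2-v\cdot f_1,\\
Dc_k+\hat\tm_k&=\bt^k\cdot\big(f_1+v[\phi]-\beta(D-H)\bn\big),
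\end{aligned}
\end{equation}
and the bilinear map $\cE(u)[F,\hat u]$ has the components $\cE_3=0$ and
\[
\cE_1=\sum_k\big(c_k\pa_kF_1-\beta(\bt^k\cdot\pa_kF_1)\bn\big),\qquad
\cE_2=v\cdot\cE_1+\sum_kc_k(\pa_kF_2-v\cdot\pa_kF_1).
\]
Both $\cM$ and $\cE$ preserve admissibility and commute with the $\mathsf S_i$.
\end{lemma}

\begin{proof}
The variation of $\Phi$ at a fixed point of space is harmonic, satisfies the Neumann
condition and has trace $\phi$. Hence $\hat v=v[\phi]+H\hat X$. Using
$\pa_k\Psi=\bt_k\cdot v$ we obtain
\begin{equation}\label{dF}
\begin{aligned}
d\cF_1\hat u&=(D-H)\hat X+\textstyle\sum_k\hat\tm_k\bt_k-v[\phi],\\
d\cF_2\hat u-v\cdot d\cF_1\hat u&=D\phi+(Dv+\mathbf f)\cdot\hat X+\hat\kappa\cdot P .
\end{aligned}
\end{equation}
The variation of the volume is $d\cF_3\hat u=\av(\bN\cdot\hat X)=\av\beta$. Now apply
$\pa_k$ to \eqref{F}. Since $\pa_k(X_z+\kappa\cdot P)=\bt_k\cdot\mathbf f$, we find
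\[
(D-H)\bt_k=\pa_k\cF_1,\qquad\bt_k\cdot(Dv+\mathbf f)=\pa_k\cF_2-v\cdot\pa_k\cF_1 .
\]
The frame has constant determinant and $H$ is traceless. Therefore
\[
\bN\cdot(D-H)\bn=-\sum_k\bt^k\cdot(D-H)\bt_k=-\sum_k\bt^k\cdot\pa_k\cF_1 .
\]
We insert \eqref{var} and these three identities in \eqref{dF}, and take the components
of the first line along $\bN$ and $\bt^k$. This gives the decomposition. The symmetries
are read off from the formulas.
\end{proof}

The only part of \eqref{model} which is not solved by a quadrature is
\begin{equation}\label{L}
\cL(\beta,\phi)=(D\beta-G_X\phi,\ D\phi+\Pi(\ta\beta)),\qquad\beta=\Pi\beta,\quad\phi=\Pi\phi .
\end{equation}
The next statement is proved in Section \ref{sec:inv}.

\begin{prop}{\bf (Inversion of $\cL$).}\label{inv}
There are $s_*$ and $\fe_*>0$ such that the following holds for every admissible $u$ with
$\|u\|_{\rho,s_*}\le\fe_*$. There is a linear map
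$\mathbf g\mapsto(\beta,\phi,\hat\kappa_1,\dots,\hat\kappa_\nu)$, defined on all of
$\Lambda$, which has finite loss with bound $C$. It acts on real pairs of profiles
$\mathbf g=\Pi\mathbf g$ of parity (odd, even). Its values are real, with $\beta=\Pi\beta$
even and $\phi=\Pi\phi$ odd. On the closed set $\Lambda(u)$ defined in \eqref{good} one has
$\varpi\in\DC(\gamma,\tau)$ and
\[
\cL(\beta,\phi)+\Big(0,\sum_{i\ge1}\hat\kappa_i\Pi P_i\Big)=\mathbf g .
\]
\end{prop}

Fix an even $\chi\in C^\infty(\R)$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside
$(-1,1)$. Let $D^{-1}$ remove the average and multiply the $\ell$-th harmonic by
$\chi(\gamma^{-1}\jap\ell^\tau\varpi\cdot\ell)/(\ii\varpi\cdot\ell)$. This factor is
$O(\jap\ell^\mu)$ in the norm $|\cdot|_\Lambda$, and $DD^{-1}=I-\av$ when
$\varpi\in\DC(\gamma,\tau)$.

\begin{thm}{\bf (Approximate inverse).}\label{appinv}
For $u$ as in Proposition \ref{inv} there is a linear map $\cT(u)$, with finite loss and
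bound $C$, which preserves admissibility and satisfies $\cM(u)\cT(u)f=f$ on $\Lambda(u)$
for all admissible $f$.
\end{thm}

\begin{proof}
Let $\Pi_0=I-\Pi$. The function $g_1=\bN\cdot f_1$ is odd, so it has zero average, and
$g_2=f_2-v\cdot f_1$ is even. Put $\beta_0=f_3+D^{-1}\Pi_0g_1$. Let
$(\beta_1,\phi_1,\hat\kappa_1,\dots,\hat\kappa_\nu)$ be given by Proposition \ref{inv} for
$\mathbf g=\Pi(g_1,g_2-\ta\beta_0)$. Put
\[
\beta=\beta_0+\beta_1,\quad g_3=\Pi_0\Big(g_2-\ta\beta-\sum_{i\ge1}\hat\kappa_iP_i\Big),
\quad\hat\kappa_0=\av g_3,\quad\phi=\phi_1+D^{-1}g_3 .
\]
Since $G_X=\Pi G_X\Pi$, this solves the first two lines of \eqref{model} on $\Lambda(u)$.
The right side of the third line is now a known even profile. We obtain $\hat\tm_k$ and
$c_k$ by applying $\av$ and $D^{-1}$ to it, and then $\hat u$ from \eqref{var}. Each step
has finite loss.
\end{proof}

\section{Reduction to constant coefficients up to order $-1/2$}

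In this section and the next, $u$ is admissible and $\fe=\|u\|_{\rho,s_*}$. All operators
act on functions of zero spatial mean, and a symbol $a$ stands for the operator
$\Pi\Op(a)\Pi$. We put $\sD=-\ii D$ and $\sD^{-1}=\ii D^{-1}$.

A symbol built from $u$, or its operator, is said to be in $\cO^m$ if its coefficients
$a_\ell(\xi)$ are real and, for each $s$, one has $\|a\|_{S^m_s}\le C\fe$ once $s_*$ is
large and $\fe$ is small. We shall perform finitely many operations on symbols and use a
single $s$ at the end. So one choice of $s_*$ and $\fe_*$ suffices, for all $\rho$.

The projector $I-\Pi$ has a compactly supported symbol and commutes with Fourier
multipliers. Hence Lemma \ref{calc} gives the following rules. Let $a$ and $a'$ be sums of
a real multiplier independent of $u$, of order $m$ and $m'$ respectively, and of an element
of $\cO^m$ and $\cO^{m'}$ respectively.
\begin{itemize}
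\item The composition of $a$ and $a'$ equals $aa'$ modulo $\cO^{m+m'-1}$. In particular,
for diagonal symbols the commutator is in $\cO^{m+m'-1}$.
\item For scalar $a$, the adjoint of $a$ equals $\bar a$ modulo $\cO^{m-1}$.
\item The class $I+\cO^0$ is stable under operator inversion and, for scalars, under
pointwise real powers.
\item The commutator $[\sD,a]$ and the symbol $\sD^{-1}a$ are in $\cO^m$.
\end{itemize}
Let $\bar\cU$ be the matrix of multipliers with columns
$(\Omega^{1/2},\ii\sigma\Omega^{-1/2})$, $\sigma=\pm1$. It diagonalizes $\cL$ at $u=0$.

\begin{prop}{\bf (Reduction).}\label{red}
Let $s_1\in\N$. If $s_*$ is large and $\fe$ is small, there are real Fourier multipliers
$\Omega_\sigma\in\sigma\Omega+\cO^{1/2}$ and momentum preserving operators $\cU_1$ and $R$,
defined on all of $\Lambda$, such that
\begin{equation}\label{conj1}
\cL\,\cU_1=\ii\,\cU_1\big(\sD-\diag(\Omega_+,\Omega_-)-R\big)\qquad
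\text{when }\varpi\in\DC(\gamma,\tau).
\end{equation}
The entries of $R$ are real and satisfy
\begin{equation}\label{Rest}
w(\ell,j)\jap j^{1/2}|R_\ell(j)|_\Lambda\le C\fe\jap\ell^{-s_1-\nu-1}.
\end{equation}
The operators $\cU_1^{\pm1}-\bar\cU^{\pm1}$ have finite loss with bound $C\fe$. If $\rho>0$,
then for every $r$ the map $\cU_1(\vphi):H^r\times H^r\to H^{r-1/4}\times H^{r+1/4}$ and its
inverse are bounded uniformly in $\vphi$.
\end{prop}

\begin{proof}
Put $M=s_1+\nu+1+k_0$.

\smallskip\noindent
{\sc Step 1: symmetrization at the highest order.} Since $u$ is admissible, $G_X$ commutes
with the map $f\mapsto\overline{f(-\vphi,-y)}$. This map fixes every exponential, so $G_X$
has real entries. We may therefore replace the coefficients of $g(X)-g(0)$ by their real
parts, and $G_X-\Omega^2\in\cO^1$. Averaging this operator with its adjoint, which is the
same operator, we get $G_X=\Omega^2\mathtt g$ modulo $\cO^0$, with a real-valued symbol
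$\mathtt g\in1+\cO^0$. Conjugation by $\diag(\Omega^{1/2},\ii\Omega^{-1/2})$ turns
$-\ii\cL$ into
\[
\sD-\Omega\begin{pmatrix}0&\mathtt g\\ \ta&0\end{pmatrix}\quad\text{modulo }\cO^{-1/2}.
\]
Put $\mathtt p=\Omega(\mathtt g\ta)^{1/2}$ and $\mathtt q=(\mathtt g/\ta)^{1/2}$. The matrix
symbol above has the eigenvectors $(\mathtt q,\pm1)$, with the real eigenvalues
$\pm\mathtt p$. We conjugate by
$\bigl(\begin{smallmatrix}\mathtt q&\mathtt q\\1&-1\end{smallmatrix}\bigr)$ and obtain
\begin{equation}\label{AB}
\sD-A-\mathcal B,\qquad A\in\Sigma\mathtt p+\cO^0\ \text{diagonal},\qquad
\mathcal B\in\cO^{-r}\ \text{off-diagonal},
\end{equation}
with $\Sigma=\diag(1,-1)$ and $r=0$.

\smallskip\noindent
{\sc Step 2: block-diagonalization at lower orders.} Given \eqref{AB} with $r\ge0$, let
$Y\in\cO^{-r-1/2}$ have the symbol $-\Sigma\mathcal B/(2\mathtt p)$. Then
\[
(\sD-A-\mathcal B)(I+Y)=(I+Y)(\sD-A)+[\sD,Y]-([A,Y]+\mathcal B)-\mathcal BY .
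\]
The pointwise commutator of $\Sigma\mathtt p$ and $Y$ is $-\mathcal B$. So the last three
terms are in $\cO^{-r-1/2}$. We multiply by $(I+Y)^{-1}$ and move the new diagonal terms
into $A$. This gives \eqref{AB} with $r+\frac12$ in place of $r$. We repeat until
$r=M+1$. Since $\mathtt p$ is real-valued, $A-A^*\in\cO^0$.

\smallskip\noindent
{\sc Step 3: the orders $1/2$ and $0$.} Define the diagonal operators
\[
Z_1=\sD^{-1}A\in\cO^{1/2},\qquad A'=\big[A-\tfrac12[\sD,Z_1],\,Z_1\big]\in\cO^0,\qquad
Z=\sD^{-1}(A+A'),
\]
where $\sD^{-1}$ acts on the symbols. The multiplier of $\sD^{-1}$ is real and odd in
$\ell$. Hence $Z_1+Z_1^*=\sD^{-1}(A-A^*)\in\cO^0$, and Lemma \ref{flow} applies to $Z$. Put
$T_0=\sD-A$ and $T_{n+1}=[T_n,Z]$. Then $T_1=[\sD,Z]-[A,Z]$, and $T_n\in\cO^{1-n/2}$ for
$n\ge1$. Taylor's formula with $n_0=2M+4$ gives
\[
e^{-Z}T_0e^Z=\sum_{n<n_0}\frac{T_n}{n!}
+\int_0^1\frac{(1-t)^{n_0-1}}{(n_0-1)!}\,e^{-tZ}T_{n_0}e^{tZ}\,dt .
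\]
Modulo $\cO^{-1/2}$, the finite sum equals $\sD-(A+A'-[\sD,Z])$. For Diophantine $\varpi$
the bracket is the Fourier multiplier $\diag(\Omega_+,\Omega_-):=\av(A+A')$. For every
$\lambda$ we define $-R$ as the sum of the $\cO^{-1/2}$ terms, of the integral, and of
$-e^{-Z}\mathcal Be^Z$. We define $\cU_1$ as the product of the transformations used in the
three steps. Then \eqref{conj1} holds and $R$ has real entries. The claims on $\cU_1$
follow from Lemmata \ref{calc} and \ref{flow}.

It remains to prove \eqref{Rest}. It holds for elements of $\cO^{-1/2}$, because
$w\le W_\ell$. The other terms have the form $R'=e^{-tZ}Qe^{tZ}$, with $Q\in\cO^{-M-1}$. By
Leibniz' rule and \eqref{flowest}, used with $M+1$ in place of $M$, we have
$\|\pa^\alpha R'\|_{\cH^{-1/2}\to\cH^0}\le C\fe$ for $|\alpha|\le M$. We take up to
$s_1+\nu+1$ derivatives in $\vphi$ and $k_0$ in $\lambda$, apply the result to
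$e^{\ii(n\cdot\vphi+j\cdot y)}$, and keep one Fourier coefficient. This gives
\[
W(n+\ell,j+j_\ell)\jap\ell^{s_1+\nu+1}|R'_\ell(j)|_\Lambda\le C\fe\,W(n,j)\jap j^{-1/2}
\]
for every $n$, which is \eqref{Rest}.
\end{proof}

\section{Perturbative reduction scheme}

For a mode $p=(\sigma,j)$, let $\mathbf e_p$ be the function
$e^{\ii(n_p\cdot\vphi+j\cdot y)}$ placed in the component $\sigma$. A momentum preserving
operator has the form
$R\mathbf e_p=\sum R_\ell(p',p)e^{\ii\ell\cdot\vphi}\mathbf e_{p'}$, where the sum is over
$\pi_{p'}=\pi_p+j_\ell$. We put
\[
|R|_s=\sum_\ell\jap\ell^s\sup_p\,w(\ell,\pi_p)\jap{\pi_p}^{1/2}
\sum_{p'}|R_\ell(p',p)|_\Lambda .
\]
By \eqref{w} and the inequality $\jap{\ell_1+\dots+\ell_m}^s\le m^s\max_i\jap{\ell_i}^s$,
\begin{equation}\label{alg}
\begin{gathered}
|RY|_0\le|R|_0|Y|_0,\qquad|RY|_s\le C(|R|_s|Y|_0+|R|_0|Y|_s),\\
|(I+Y)^{-1}-I|_s\le C|Y|_s\quad\text{if }|Y|_0\le\tfrac12 .
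\end{gathered}
\end{equation}
A bounded shift of its arguments changes $W$ by a bounded factor, and each value of $\pi_p$
is taken at most $2\nu+2$ times. So \eqref{Rest} gives $|R|_{s_1}\le C\fe$.

From now on $\sD$ multiplies $e^{\ii n\cdot\vphi}\mathbf e_p$ by $\varpi\cdot n$. With this
convention the operator in \eqref{conj1} is
\[
\sD-\cN^0-R,\qquad\cN^0=\diag\big(\Omega_\sigma(j)-\varpi\cdot n_p\big).
\]

\begin{lemma}{\bf (Perturbed divisors).}\label{div}
Let $\cN$ be real, block diagonal and independent of $\vphi$, with
$|\cN-\cN^0|_0\le C\fe$ and $\fe$ small. Then $\Delta_\bk=\Delta_\bk(\varpi,\cN)$ has the
following properties.

\noindent$(i)$ If $\bk$ is not elliptic, then
$|\Delta_\bk-\bar\Delta_\bk|_\Lambda\le C\fe\jap\ell$.

\noindent$(ii)$ If $\bk$ is elliptic, then $|\Delta_\bk|\ge2$ and
$|\Delta_\bk^{-1}|_\Lambda\le C$.

\noindent$(iii)$ If $\bk$ is a difference, then
$|\Delta_\bk-\varpi\cdot\ell|\le C_2\jap\ell\jap j^{-1/2}$, with $C_2\ge1$ independent of
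$\gamma$.

\noindent$(iv)$ The operator
$\Delta_\bk^\dagger:=\chi(\delta_\ell^{-1}\det\Delta_\bk)\,\Delta_\bk^{-1}$ satisfies
$|\Delta_\bk^\dagger|_\Lambda\le C\jap\ell^{\mu_1}$, where $\mu_1\in\N$ depends only on
$\tau_1,k_0,\nu$.
\end{lemma}

\begin{proof}
The multiplier $\Omega_\sigma-\sigma\Omega$ has order $1/2$ and norm $O(\fe)$, and
$|\varpi-\omega|_\Lambda\le C\fe$. The blocks of $\cN-\cN^0$ are
$O(\fe\jap{\pi_\fc}^{-1/2})$. So $(i)$ follows from \eqref{diff} for differences and from
\eqref{few} for the other indices. Item $(iii)$ follows from \eqref{diff} and
$\jap{j+j_\ell}^{-1/2}\le C\jap\ell\jap j^{-1/2}$. The constants which depend on $\gamma$
are multiplied by $\fe$, so they do not affect $C_2$. For elliptic $\bk$, both
$\inf_\Lambda|\Delta_\bk|$ and $|\Delta_\bk|_\Lambda$ are comparable to $\Omega(j)$, and
$|\Delta_\bk|\ge\Omega(j)/4$. This gives $(ii)$, and also $(iv)$ in that case. In the other
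cases $(iv)$ follows from $(i)$, \eqref{Dbar} and Cramer's rule.
\end{proof}

We now fix $s_1=\mu_1+2+\tau_1+4\nu^2$.

\subsection{Iterative scheme}

\begin{thm}{\bf (KAM reducibility).}\label{KAM}
For $\fe$ small there are a real block diagonal $\cN$, independent of $\vphi$, and a
momentum preserving $\cU_2$, both defined on all of $\Lambda$, with
$|\cN-\cN^0|_0+|\cU_2^{\pm1}-I|_1\le C\fe$. On the set
\begin{equation}\label{good}
\Lambda(u)=\big\{\lambda:\ \varpi\in\DC(\gamma,\tau),\quad
|\det\Delta_\bk(\varpi,\cN)|\ge2\delta_\ell\ \text{ for every index }\bk\big\}
\end{equation}
the operator $\cU=\cU_1\cU_2$ satisfies
\begin{equation}\label{conj}
\cL\,\cU=\ii\,\cU(\sD-\cN).
\end{equation}
The value $\cN(\lambda)$ depends only on $\omega$, $h$ and $u(\lambda)$.
\end{thm}

\begin{proof}
Let $R^0=R$ and $\mathfrak r=|R|_{s_1}$. Suppose that $\cN^n$ and $R^n$ are given. Let
$[R^n]$ be the part of $R^n$ made of the blocks $(0,\fc,\fc)$, and let $R^n_>$ be the part
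with $\jap\ell>2^n$. Let $Y$ have the blocks
$\Delta^\dagger_\bk(\varpi,\cN^n)R^n_\ell(\fc',\fc)$, for the indices with $\fc\ne*$ and
$\jap\ell\le2^n$, and no others. For every $\lambda$ we define
\[
\cN^{n+1}=\cN^n+[R^n],\qquad R^{n+1}=(I+Y)^{-1}\big(R^n_>+R^nY-Y[R^n]\big).
\]
All entries remain real. Where the cut-offs in $Y$ equal one, we have
$[\sD-\cN^n,Y]=R^n-R^n_>-[R^n]$, and therefore
\begin{equation}\label{step}
(\sD-\cN^n-R^n)(I+Y)=(I+Y)(\sD-\cN^{n+1}-R^{n+1}).
\end{equation}
We prove by induction that
\begin{equation}\label{ind}
|R^n|_0\le8\,\mathfrak r\,2^{-(n-1)s_1},\qquad|R^n|_{s_1}\le(2-2^{-n})\,\mathfrak r .
\end{equation}
If this holds up to $n$, then Lemma \ref{div} applies to $\cN^n$. It gives
$|Y|_s\le C2^{n\mu_1}|R^n|_s$. Hence $|Y|_0\le C\mathfrak r4^{-n}$ and
$|Y|_1\le C\mathfrak r2^{-n}$. By \eqref{alg},
\[
|R^{n+1}|_0\le2^{1-ns_1}|R^n|_{s_1}+C\mathfrak r\,|R^n|_0,\qquad
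|R^{n+1}|_{s_1}\le(1+C\mathfrak r4^{-n})|R^n|_{s_1}.
\]
For small $\mathfrak r$ this proves \eqref{ind} for $n+1$. So $\cN^n$ converges to some $\cN$,
with $|\cN-\cN^n|_0\le C\mathfrak r2^{-ns_1}$. The products of the factors $I+Y$, and their
inverses, converge in $|\cdot|_1$ to $\cU_2^{\pm1}$.

Let $\lambda\in\Lambda(u)$, and let $\bk$ be non-elliptic with $\jap\ell\le2^n$. The
determinants of $\Delta_\bk$ for $\cN$ and for $\cN^n$ differ by at most
$C\mathfrak r\jap\ell^{4\nu^2-s_1}\le\delta_\ell$. Together with Lemma \ref{div}$(ii)$, this
shows that all the cut-offs equal one. So \eqref{step} holds for every $n$, and
\eqref{conj} follows in the limit. The last claim holds because every formula in the
construction is pointwise in $\lambda$.
\end{proof}

\subsection{Inversion of the linearized operator}\label{sec:inv}

\begin{proof}[Proof of Proposition \ref{inv}]
The pairs of profiles of zero spatial mean are spanned by the
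$e^{\ii n\cdot\vphi}\mathbf e_p$ with $\pi_p=j_n$. Since $W_{n+\ell}\le w(\ell,j_n)W_n$, the
operators $\cU_2^{\pm1}-I$ have norm $O(\fe)$ for $\|\cdot\|_{\rho',0}$, for all
$\rho'\le\rho$. So $\cU^{\pm1}-\bar\cU^{\pm1}$ have finite loss with bound $C\fe$.

On profiles, $\sD-\cN$ is the direct sum of the matrices $\varpi\cdot n-\cN_\fc$ with
$\pi_\fc=j_n$. Apart from $(n,\fc)=(0,\fc_0)$, these are the divisors $\Delta_{(n,\fc,*)}$.
Let $\mathsf Q$ be the projector on the exceptional block $\C^{\fc_0}$, and put
$E_{\sigma,i}=(0,\Pi e^{\ii\sigma\Theta_i})$. Computing at $u=0$, we find
\[
\mathsf Q\,\cU^{-1}E_{\sigma,i}
=-\tfrac{\ii}{2}\,\sigma\,\bar\omega_i^{1/2}\,\mathbf e_{(\sigma,-\sigma\jb_i)}+O(\fe)
\]
in the norm $|\cdot|_\Lambda$. So there are unique numbers $\hat\kappa_{\sigma,i}$ such that
$\mathbf z=\cU^{-1}(\mathbf g-\sum\hat\kappa_{\sigma,i}E_{\sigma,i})$ satisfies
$\mathsf Q\mathbf z=0$. We apply $-\ii\Delta^\dagger_{(n,\fc,*)}$ to each remaining block of
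$\mathbf z$, and then we apply $\cU$. This defines $(\beta,\phi)$ with finite loss. By
\eqref{conj},
\[
\cL(\beta,\phi)+\sum\hat\kappa_{\sigma,i}E_{\sigma,i}=\mathbf g\qquad\text{on }\Lambda(u).
\]
The operator $\cL$ is real, and it exchanges the parities (even, odd) and (odd, even). So we
may keep only the real part of parity (even, odd) of $(\beta,\phi)$, and the real even part
of the pressure. The latter is a real combination of the $\Pi P_i$.
\end{proof}

\section{The nonlinear iteration}\label{sec:NM}

\subsection{Proof of Theorem \ref{NM}(i)}
Let $\rho_n=\frac12+2^{-n-1}$ and $f^0=\cF(u_0)$. Let $\mathsf A$ be the average over the
group generated by the $\mathsf S_i$. On all of $\Lambda$ we define
\begin{gather*}
\hat u_n=-\mathsf A\,\cT(u_n)f^n,\qquad u_{n+1}=u_n+\hat u_n,\\
f^{n+1}=\cF(u_{n+1})-\cF(u_n)-d\cF(u_n)\hat u_n+\cE(u_n)[f^n,\hat u_n].
\end{gather*}
All these families are admissible and symmetric. Suppose that
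$\|u_n\|_{\rho_n,s_*}\le\fe_*/2$. By Theorem \ref{appinv} and \eqref{cauchy}, and then by
Cauchy's estimate for $\cF$, there is $K\ge1$ such that
\[
\|\hat u_n\|_{\rho_{n+1},s_*}\le K^{n+1}\|f^n\|_{\rho_n,0},\qquad
\|f^{n+1}\|_{\rho_{n+1},0}\le K^{n+1}\|f^n\|^2_{\rho_n,0},
\]
the second bound holding when the first quantity is at most $\fe_*/2$. The numbers
$x_n=K^{n+2}\|f^n\|_{\rho_n,0}$ satisfy $x_{n+1}\le x_n^2$ and $x_0\le C\e^2$. So for small
$\e$ the induction continues for all $n$, and $u_n$ converges to some $u_\infty$, with
\begin{equation}\label{conv}
\|u_n-u_\infty\|_{1/2,s_*}\le C\e^22^{-n}.
\end{equation}
Let $\Lambda_\infty$ be the set of the $\lambda$ with $\omega\in\DC(\gamma,\tau)$ such that all
the points obtained from $\lambda$ by changing signs of the $b_i$ lie in $\Lambda(u_n)$, for
every $n\le\infty$. On this closed set $\cM(u_n)\hat u_n=-f^n$. By Lemma \ref{tri} and
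induction, $\cF(u_n)=f^n$ there. Hence $\cF(u_\infty)=0$ on $\Lambda_\infty$. \qed

\subsection{Measure estimates: proof of Theorem \ref{NM}(ii)}
At the cost of a factor $2^\nu$, it is enough to consider one choice of the signs of the
$b_i$. For $n\le\infty$, let $\varpi_n$ and $\Delta_{\bk,n}$ be the frequency and the divisors
which appear in \eqref{good} for $u=u_n$.

We first compare $u_n$ with $u_\infty$. Apply Theorem \ref{KAM} to the family
$u_\infty+\iota2^n(u_n-u_\infty)$, whose norm is $O(\e)$ by \eqref{conv}. The operator
$\bar\Delta_\bk$ does not depend on $\iota$, so Lemma \ref{div}$(i)$ bounds
$\pa_\iota\Delta_\bk$. Comparing $\iota=2^{-n}$ with $\iota=0$ we get, for non-elliptic $\bk$,
\begin{equation}\label{lip}
|(\varpi_n-\varpi_\infty)\cdot\ell|+|\det\Delta_{\bk,n}-\det\Delta_{\bk,\infty}|
\le C\e\,2^{-n}\jap\ell^{4\nu^2}.
\end{equation}
If $n>\jap\ell$ and $\e$ is small, the right side is at most $\delta_\ell$.

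Put $J_\ell=(2C_2\gamma^{-1}\jap\ell^{\tau+1})^2$. We call an index \emph{relevant} if
$\ell\ne0$ and it is neither elliptic nor a difference with $\jap j\ge J_\ell$. By
\eqref{few} there are $O(J_\ell^d)$ relevant indices for each $\ell$. Along the curve, we
remove those $h$ for which
\begin{equation}\label{remove}
\min\big(|\omega\cdot\ell|,|\varpi_n\cdot\ell|\big)<2\gamma\jap\ell^{-\tau}
\qquad\text{or}\qquad|\det\Delta_{\bk,n}|<3\delta_\ell
\end{equation}
for some $\ell\ne0$, some relevant $\bk=(\ell,\fc',\fc)$, and some $n$ with $n\le\jap\ell$ or
$n=\infty$.

The remaining points lie in every $\Lambda(u_n)$. Indeed, by \eqref{lip}, the Diophantine
condition and the conditions for relevant indices hold for all $n$. Elliptic indices are
covered by Lemma \ref{div}$(ii)$. For a difference with $\jap j\ge J_\ell$, Lemma
\ref{div}$(iii)$ gives
\[
|\Delta_{\bk,n}|\ge|\varpi_n\cdot\ell|-C_2\jap\ell J_\ell^{-1/2}
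\ge\tfrac12\gamma\jap\ell^{-\tau}\ge2\delta_\ell .
\]
For a non-elliptic index with $\ell=0$, Proposition \ref{trans} and Lemma \ref{div}$(i)$ give
$|\det\Delta_{\bk,n}|\ge(c_0/2)^{4\nu^2}\ge2\delta_0$.

We now estimate the removed set. Let $q$ be the dimension of the space on which
$\Delta_{\bk,n}$ acts. By Lemma \ref{div}$(i)$ and \eqref{Dbar}, along the curve
\[
\big\|\jap\ell^{-q}\det\Delta_{\bk,n}-(\bar d_\bk/\jap\ell)^q\big\|_{C^{m_0+1}}
\le C\e^{1/2}\le c_0 .
\]
In the same way $\omega\cdot\ell/\jap\ell$ and $\varpi_n\cdot\ell/\jap\ell$ are close to
$\bar\omega\cdot\ell/\jap\ell$. So Proposition \ref{trans} applies to each inequality in
\eqref{remove}. Up to a constant independent of $\gamma$, the removed measure is at most
\[
\sum_{\ell\ne0}\jap\ell\Big((\gamma\jap\ell^{-\tau})^{1/m_0}+J_\ell^d\,\delta_\ell^{1/m_0}\Big).
\]
By \eqref{tau}, each term is $O(\gamma^{1/m_0}\jap\ell^{-\nu-1})$, uniformly in $\gamma$. \qed

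\subsection{Linear stability and proof of Theorem \ref{main}}\label{sec:end}
We first remove the pressure. Since $u_\infty$ and $u_0$ are symmetric, the difference of
their components $\kappa_i$, $i\ge1$, is odd in $b_i$. It is $O(\e^2)$ in $C^{k_0}$. Dividing
it by $b_i$ costs one derivative, so for $u_\infty$ we have
\[
\kappa_i=A_i\Big(\frac{\omega_i^2}{\bar\omega_i^2}-1+\varrho_i(\omega,h,b)\Big),\qquad
\|\varrho_i\|_{C^{m_0+1}}\le C\e .
\]
Given $\zeta$, we take $\e=|\zeta|^{1/2}$ and $b_i=\sqrt{\zeta_i}/\e$. By the implicit function
theorem, the equations $\omega_i=\bar\omega_i(h)(1-\varrho_i)^{1/2}$ define a curve $\omega(h)$
with $\|\omega-\bar\omega\|_{C^{m_0+1}}\le C\e$. On it $\kappa_1=\dots=\kappa_\nu=0$. We put
\[
\mathcal G_\zeta=\{h:(\omega(h),h,b)\in\Lambda_\infty\}.
\]
By Theorem \ref{NM}, $|\mathcal G_\zeta|\ge h_2-h_1-C_0\gamma^{1/m_0}$. For
$h\in\mathcal G_\zeta$, Lemma \ref{euler} gives a solution $\breve U(\omega t-\tV x)$ of
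\eqref{WW}. In every $C^m$ norm, $u_\infty-u_0$ is $O(\e^2)$, while $u_\infty$ and
$\Theta-\mathrm{id}$ are $O(\e)$. So \eqref{u0} gives \eqref{sol}, with
$\|(r_1,r_2)\|_{H^{\mathfrak s}}\le C_{\mathfrak s}C(\gamma)\e^2$ and
$|\omega-\bar\omega|\le C(\gamma)\e$.

Finally we let $\gamma$ depend on $\zeta$. For $n\ge0$ put $\gamma_n=\gamma_0/(n+1)$. Choose
$\e_n\downarrow0$ such that everything in this paper holds for $\gamma=\gamma_n$ and
$\e\le\e_n$, and such that $C(\gamma_n)\le\e_n^{-1/2}$. Put $\gamma(\zeta)=\gamma_n$ when
$\e_{n+1}<|\zeta|^{1/2}\le\e_n$. This proves Theorem \ref{main}, except for the stability.

As usual for water waves, we measure a perturbation $\hat U=(\hat\eta,\hat\psi)$ by means of
the good unknown:
\[
\|\hat U\|_{s,t}=\|\hat\eta\|_{H^{s-1/4}}+\|\Pi(\hat\psi-B(t)\hat\eta)\|_{H^{s+1/4}} .
\]
Let $\ell^2_s$ be the space of the sequences $(z_p)$ with $\jap{\pi_p}^sz_p\in\ell^2$. The
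tangent space of the torus at time $t$ is spanned by the functions
$U_i(t)=(\pa_{\theta_i}\breve U)(\omega t-\tV x)$.

\begin{thm}{\bf (Linear stability).}\label{stab}
Assume Hypothesis \ref{hyp}, and let $h\in\mathcal G_\zeta$ and $s\ge1$. There is a linear
change of variables $\hat U=\mathcal V(t)z$, an isomorphism between $\ell^2_s$ and the norm
$\|\cdot\|_{s,t}$ with bounds uniform in $t$, which turns the linearization of \eqref{WW} at
\eqref{sol} into $\dot z=\ii\cN z$. The operator $\cN$ is the direct sum of a real diagonal
operator and of a $2\nu\times2\nu$ block $\cN_{\fc_0}$ with $\cN_{\fc_0}^2=0$. Every solution
of the linearized equation satisfies
\[
\sup_{t\in\R}\Big\|\hat U(t)-t\sum_ia_iU_i(t)\Big\|_{s,t}\le C_s\|\hat U(0)\|_{s,0}
\]
for suitable constants $a_1,\dots,a_\nu$.
\end{thm}

\begin{proof}
By \eqref{shape}, with $\hat\phi=\hat\psi-B\hat\eta$ the linearized equations read
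\[
\pa_t\hat\eta+\dive(V\hat\eta)=G(\eta)\hat\phi,\qquad
\pa_t\hat\phi+V\cdot\nabla\hat\phi+(1+\pa_tB+V\cdot\nabla B)\hat\eta=0,
\]
the second one modulo constants. We use the flow \eqref{path} of $V$, whose Jacobian is
$\bN_z$, and put $\beta=\bN_z\,\hat\eta\circ x$ and $\phi=\Pi(\hat\phi\circ x)$. This change
of variables and its inverse are bounded on Sobolev spaces, uniformly in $t$. At a solution,
the proof of Lemma \ref{tri} shows that $Dv+(0,1)$ is normal to the surface, so it equals
$\ta\bN$. Hence $(1+\pa_tB+V\cdot\nabla B)\circ x=\ta\bN_z$, and the equations become
\[
\pa_t\beta=G_X\phi,\qquad\pa_t\phi=-\Pi(\ta\beta),\qquad\text{with }\vphi=\varpi t .
\]
Our parameter lies in $\Lambda(u_\infty)$. By \eqref{conj}, the substitution
$(\beta,\phi)=\cU\sum z_p\mathbf e_p$ at $\vphi=\varpi t$ gives $\dot z=\ii\cN z$.

This substitution has the required bounds. For $\cU_1$ they are part of Proposition
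\ref{red}. For $\cU_2$, let $j'=j+j_\ell$ and take $n=0$ in \eqref{w}. This gives
$w(\ell,j)\ge\max(1,e^{\rho(|j'|^{1/2}-|j|^{1/2})})$, with $\rho=\frac12$. Hence
$\jap{j'}^r\le C_rw(\ell,j)\jap j^r$ for all $r\ge0$. So $\cU_2^{\pm1}(\vphi)$ and their first
derivatives in $\vphi$ are bounded on every $\ell^2_r$, $r\ge0$.

The matrix $\cN$ is real, and by Lemma \ref{single} it is diagonal outside $\fc_0$. It remains
to study $\cN_{\fc_0}$. The $U_i$ solve the linearized equation. By \eqref{path}, in the
variables $(\beta,\phi)$ they are given by profiles $\mathbf w_i$, and $\cL\mathbf w_i=0$. On
profiles, all the blocks of $\sD-\cN$ except the exceptional one are invertible. Therefore
\[
\mathcal K:=\operatorname{span}\{\cU^{-1}\mathbf w_i\}\subset\ker\cN_{\fc_0}\subset\C^{\fc_0}.
\]

We claim that $\dim\mathcal K=\nu$. Write $\breve U=(\breve\eta,\breve\psi)$. The Fourier
coefficient of $\breve\eta$ at $e_i$ is $\av(X_z\bN_ze^{-\ii\Theta_i})$. As a function on
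$\Lambda$ it is odd in $b_i$, and it equals $A_i/2+O(\e^2)$ in $C^1$. So it is
$A_i(\frac12+O(\e))\ne0$. Hence the $\pa_{\theta_i}\breve\eta$ are linearly independent, which
proves the claim.

Consider on profiles the bilinear form
$\mathcal W((\beta,\phi),(\beta',\phi'))=\av(\beta\phi'-\phi\beta')$. The form
$\mathcal W(\cU\cdot,\cU\cdot)$ is non-degenerate on $\C^{\fc_0}$ for small $\e$, because at
$u=0$ its only nonzero entries pair $(\sigma,-\sigma\jb_i)$ with $(-\sigma,\sigma\jb_i)$, with
value $-2\ii\sigma$. Changing variables by $\Theta$ and integrating by parts, we get
\[
\mathcal W(\mathbf w_i,\mathbf w_{i'})=\av\big(\pa_{\theta_i}\breve\eta\,
\pa_{\theta_{i'}}\breve\psi-\pa_{\theta_i}\breve\psi\,\pa_{\theta_{i'}}\breve\eta\big)=0 .
\]
So $\mathcal K$ is isotropic of dimension $\nu$, and it equals its own orthogonal space. Since
$G_X$ is symmetric, $\mathcal W(\cL\mathbf w,\mathbf w')=-\mathcal W(\mathbf w,\cL\mathbf w')$.
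By \eqref{conj}, the range of $\cN_{\fc_0}$ is then orthogonal to $\mathcal K$, so it is
contained in $\mathcal K$. Thus $\cN_{\fc_0}^2=0$.

It follows that $e^{\ii t\cN}z$ is the sum of a sequence with the same $\ell^2_s$ norm as $z$ and
of the vector $\ii t\,\cN_{\fc_0}z_{\fc_0}\in\mathcal K$. The map $\mathcal V(t)$ sends the
latter to $t\sum a_iU_i(t)$. This completes the proof of Theorems \ref{stab} and \ref{main}.
\end{proof}

\end{document}
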